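\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\Hat}{H_{\rm at}}
\newcommand{\Eat}{E_{\rm at}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The Sharp Infrared Threshold for Resonances\\ of Degenerate Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
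We study a degenerate level of a finite dimensional atom which is weakly coupled to massless bosons by a coupling function vanishing like $|k|^\nu$. Let $m$ be the largest algebraic multiplicity of an eigenvalue of the level shift operator. For $\nu>m-1$ we show that the level turns into resonances, whether or not the degeneracy is lifted. For $\nu=m-1$, $m\ge2$, we show that it may turn into no resonance at all. This includes a doubly degenerate level with dipole coupling, where the continued resolvent then has the singularity $(E-z)^{-2}|\log|E-z||^{-3/8}$. The proof controls a marginal, asymptotically free renormalization flow around a Jordan block.
\end{abstract}

\section{Introduction}

Since the work of Bach, Fr\"ohlich and Sigal \cite{BFS1,BFS2,BFS3}, the accepted description of an atom coupled to the quantized radiation field is that its excited levels become resonances. These are eigenvalues of the complex dilated Hamiltonian, each of which sits at the tip of a branch of continuous spectrum. For non degenerate levels they have been constructed by operator theoretic renormalization \cite{BFS1,BFS2,Sig} and by iterated perturbation theory \cite{BBP,BDH}.

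Much less is known for degenerate levels. Hasler and Lange \cite{HL1} treated a degenerate ground state which is split at second order in the coupling constant, extending \cite{GH}, and they proposed resonances and splittings of higher order as the next problems. Later they constructed resonances for levels on which a symmetry group acts irreducibly \cite{HL2,HL3}. In both situations the renormalization flow is eventually that of a simple eigenvalue. For an isolated eigenvalue no assumption of this kind is needed \cite{Kato}. One would like to know whether the same is true in the presence of massless bosons.

In this paper we answer this question for generalized spin boson models. Suppose that the coupling function vanishes like $|k|^\nu$ at $k=0$, so that $\nu=1$ for dipole coupling. Let $m$ be the largest algebraic multiplicity of an eigenvalue of the second order level shift operator. We show that for $\nu>m-1$ a level of multiplicity $d$ produces $d$ resonances, counted with repetition. The splitting may occur at any order, beyond all orders, or not at all. We then show that the condition $\nu>m-1$ cannot be improved. For $\nu=m-1$ and every small value of the coupling constant, there are atoms for which the dilated Hamiltonian has a single branch of spectrum near the level, and the tip of this branch is not an eigenvalue. The resolvent has a logarithmically corrected singularity there, with an exponent which depends only on $m$. The case $m=2$ is that of dipole coupling. To our knowledge this is the first example in which a level of an atom with infrared regular coupling fails to turn into a resonance.

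The reason for the threshold is that the level shift operator of an excited level is not normal. It can have a Jordan block, in which case one speaks of an exceptional point. At distance $\rho$ from such a point the resolvent has size $\rho^{-m}$, while the interaction with bosons of energy below $\rho$ has size $\rho^{1+\nu}$. So the interaction is marginal when $\nu=m-1$. Coalescing resonances and their interplay with thresholds have been studied in one particle models, see \cite{GO,GOH} and, for a resonance of second order in a Friedrichs model, \cite{GM}. In our situation every resonance carries its own threshold, and arbitrarily many bosons are involved. A different marginal flow, for a freely moving electron, was analyzed by Chen \cite{Chen}.

The next section contains the model, the results and an outline of the proofs.

\section{Model and Statement of Results}

Let $\Hat$ be a self adjoint operator in a finite dimensional Hilbert space $\HH_{\rm at}$. Let $\Eat$ be an eigenvalue of multiplicity $d$, with eigenprojection $P$. Let $\FF$ be the symmetric Fock space over $L^2(\R^3\times\Z_2)$, with vacuum $\Omega$ and vacuum projection $P_\Omega$. We write $k=(\omega,\hat k)$ with $\omega=|k|$ and $\hat k\in S^2\times\Z_2$, so that $dk=\omega^2d\omega\,d\hat k$. For a matrix valued function $f$ we set
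$$
a^*(f)=\int f(k)a^*(k)\,dk,\qquad a(f)=\int f(k)^*a(k)\,dk,\qquad H_f=\int\omega\,a^*(k)a(k)\,dk .
$$
For $g>0$ the Hamiltonian in $\HH_{\rm at}\otimes\FF$ is
\begin{equation}
H_g=\Hat+g^2B+H_f+g\big(a^*(\omega^{-1/2}G)+a(\omega^{-1/2}G)\big).
\end{equation}
Here $B$ is a self adjoint operator on $\ran P$, extended by zero. It describes a static external field whose effect is comparable to the level shift. For $B=0$ this is the model of \cite{HL1}. We make the following assumption, with $\nu>0$.

\medskip\noindent{\bf Hypothesis $(G_\nu)$.} The measurable function $G(\omega,\hat k)\in\mathcal L(\HH_{\rm at})$ is holomorphic in $\omega$ in a sector $|\arg\omega|<\vartheta_0<\pi/2$, and there $\|G(\omega,\hat k)\|\le C|\omega|^\nu(1+|\omega|)^{-\nu-2}$.

\medskip
For $|{\rm Im}\,\theta|<\vartheta_0$ put $G_\theta(k)=G(e^{-\theta}\omega,\hat k)$ and
\begin{equation}
H_{g,\theta}=\Hat+g^2B+e^{-\theta}(H_f+g\Phi),\qquad \Phi=a^*(\omega^{-1/2}G_\theta)+a(\omega^{-1/2}G_{\bar\theta}).
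\end{equation}
This is an analytic family of type (A) on $D(H_f)$, and real shifts of $\theta$ are implemented by unitary dilations of $\FF$. The level shift operator on $\ran P$ is
\begin{equation}\label{eq:Z}
Z=-e^{-\theta}\int\frac{dk}{\omega}\,PG_{\bar\theta}(k)^*\big(e^\theta(\Hat-\Eat)+\omega\big)^{-1}G_\theta(k)P,\qquad 0<{\rm Im}\,\theta<\vartheta_0 .
\end{equation}
By contour deformation it equals $-\int\omega^{-1}PG^*(\Hat-\Eat+\omega-i0)^{-1}GP\,dk$.

Throughout we fix a self adjoint $B_0$ on $\ran P$, a number $R>\|Z+B_0\|+1$, and a compact interval $I\subset(0,\vartheta_0)$ of positive length. Unless stated otherwise $\theta=i\vartheta$ with $\vartheta\in I$. We use the disc and the cone
$$
\mathcal U_g=\{z:|z-\Eat|<Rg^2\},\qquad \CC_\epsilon=\{re^{i\phi}:r\ge0,\ |\phi|\le\epsilon\},\quad 0<\epsilon<\pi/4 .
$$
Resonances should not depend on the angle of dilation. We therefore call $z$ a \emph{resonance on an interval} $J\subset I$ if it is an eigenvalue of $H_{g,i\vartheta}$ for every $\vartheta\in J$.

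\begin{theorem}[Resonances above the Threshold]\label{thm:A}
Let $\zeta_1,\dots,\zeta_d$ be the eigenvalues of $Z+B_0$, and let $m$ be their largest algebraic multiplicity. Suppose $(G_\nu)$ holds with $\nu>m-1$, and let $\epsilon>0$. If $g$ and $\|B-B_0\|$ are sufficiently small, then $I$ contains finitely many disjoint intervals $J$, of total length at least $|I|-\epsilon$, with the following property. For each $J$ there are numbers $E_1,\dots,E_d$ with $|E_j-\Eat-g^2\zeta_j|\le\epsilon g^2$ such that for all $\vartheta\in J$
\begin{itemize}
\item[(a)] $1\le\dim\ker(H_{g,i\vartheta}-E_j)\le\#\{i:E_i=E_j\}$ for every $j$,
\item[(b)] $\sigma(H_{g,i\vartheta})\cap\mathcal U_g\subset\bigcup_j\big(E_j+e^{-i\vartheta}\CC_\epsilon\big)$.
\end{itemize}
The $E_j$ are exactly the resonances on $J$ which lie in $\mathcal U_g$.
\end{theorem}

\begin{remark}
The list $E_1,\dots,E_d$ is the limit of lists of isolated eigenvalues of infrared cutoff Hamiltonians, counted with algebraic multiplicity. The omitted angles are those for which one resonance lies on or near the branch issuing from another one. If $\nu>d-1$, the theorem makes no assumption on $Z$ at all. If the eigenvalues of $Z+B_0$ are simple, it holds for all $\nu>0$.
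\end{remark}

To state the main result assume that $d=m\ge2$ and that $Z+B_0$ is a Jordan block,
\begin{equation}\label{eq:jordan}
Z+B_0=\zeta+N,\qquad N^m=0\ne N^{m-1}.
\end{equation}
Choose $u,v\in\ran P$ with $\langle v,N^ju\rangle=\delta_{j,m-1}$. Let $\mathcal V$ be any real space of self adjoint operators on $\ran P$ on which the map $B\mapsto(\tr N^jB)_{j=1}^{m-1}\in\C^{m-1}$ is bijective. Such spaces exist. Otherwise a nonzero combination of $N,\dots,N^{m-1}$ would be skew adjoint, and it is also nilpotent. Suppose further that, uniformly in $\hat k$ and in the sector,
\begin{equation}\label{eq:G0}
G(\omega,\hat k)=\omega^{m-1}G_0(\hat k)+O(|\omega|^m)\qquad(\omega\to0).
\end{equation}
For a linear functional $\ell$ on $\mathcal L(\HH_{\rm at})$ let $\Lambda(\ell)=\int\ell(G_0(\hat k))\,\ell(G_0(\hat k)^*)\,d\hat k$, and define
$$
\ell_*(V)=\tr(N^{m-1}PVP),\qquad b_m=(-1)^m\binom{2m-1}{m},\qquad\gamma_m=\frac{b_m}{2(1+b_m)} .
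$$
Thus $\gamma_2=3/8$ and $\gamma_3=5/9$.

\begin{theorem}[Absence of Resonances at the Threshold]\label{thm:B}
Suppose $(G_{m-1})$, \eqref{eq:jordan} and \eqref{eq:G0} hold, and that $(-1)^m\Lambda(\ell_*)\notin[0,\infty)$. Let $\epsilon>0$. For every sufficiently small $g$ there are $B_g\in B_0+\mathcal V$ and $E_g\in\C$, with $B_g\to B_0$ and $g^{-2}(E_g-\Eat)\to\zeta$ as $g\to0$, such that for $B=B_g$ and all $\vartheta\in I$ the following holds.
\begin{itemize}
\item[(a)] $E_g\in\sigma(H_{g,i\vartheta})\cap\mathcal U_g\subset E_g+e^{-i\vartheta}\CC_\epsilon$.
\item[(b)] $E_g$ is not an eigenvalue of $H_{g,i\vartheta}$.
\item[(c)] There is a constant $A\ne0$ such that, as $z\to E_g$ outside the cone in (a),
$$
\langle v\otimes\Omega,(H_{g,i\vartheta}-z)^{-1}u\otimes\Omega\rangle=\frac{A+o(1)}{(E_g-z)^m\,\big|\log|E_g-z|\big|^{\gamma_m}} .
$$
\end{itemize}
In particular, $\mathcal U_g$ contains no resonance on any interval $J\subset I$ of length larger than $2\epsilon$.
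\end{theorem}

\begin{corollary}[Sharpness]\label{cor}
For every $m\ge2$ and $0<\nu\le m-1$ there is a model which satisfies $(G_\nu)$ and the Fermi golden rule condition ${\rm Im}\,Z<0$, and for which the conclusion of Theorem \ref{thm:A} is false. For $m=2$ the coupling can be taken to be a dipole coupling.
\end{corollary}

\begin{proof}
Let $N_0$ be the nilpotent $m\times m$ Jordan matrix and $\Gamma=2-{\rm Im}\,N_0>0$. On $\C^m\oplus\C^m$ take $\Hat=0\oplus1$, $\Eat=1$ and
$$
G(k)=i\omega^{m-1}e^{-\omega}\varepsilon_1(\hat k)\begin{pmatrix}0&\Gamma^{1/2}\\ \Gamma^{1/2}&D_0\end{pmatrix}.
$$
Here $\varepsilon_1$ is the first component of the polarization vector, and $D_0$ is self adjoint with $(m,1)$ entry $e^{i\pi/4}$. Then ${\rm Im}\,Z=-c\Gamma$ with $c>0$. For $B_0=c\,{\rm Re}\,N_0-{\rm Re}\,Z$ we get $Z+B_0=cN_0-2ic$ and $\Lambda(\ell_*)\in i(0,\infty)$. So Theorem \ref{thm:B} applies. If (a) and (b) of Theorem \ref{thm:A} held for $B=B_g$ and some $\vartheta$, then $E_g$ and one of the eigenvalues $E_j$ would each lie in the cone of the other. Hence $E_j=E_g$, a contradiction.
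\end{proof}

\begin{remark}
The example is not special. Let $d=2$ and $G_0=i\varepsilon(\hat k)\cdot D$ with self adjoint dipole matrices $D_1,D_2,D_3$. Whenever the two decay rates differ, that is, whenever ${\rm Im}\,Z$ is not a multiple of the identity, one can choose $B_0$ so that \eqref{eq:jordan} holds. Then $\Lambda(\ell_*)=\frac{8\pi}3\sum_j\ell_*(D_j)^2$, which is not real for generic $PD_jP$. Theorem \ref{thm:B} says that a generic two parameter family of external fields through $B_0$ contains a field for which the level has no resonance.
\end{remark}

\begin{remark}
The field $B_g$ has to be adjusted to $g$, as at any exceptional point. We make no statement about the case $(-1)^m\Lambda(\ell_*)\ge0$. Nor do we exclude eigenvalues inside the cone which occur only for a short range of angles.
\end{remark}

We now outline the proofs. Both begin with the Feshbach map of Section \ref{sec:init}, which removes the other levels and the bosons of high energy.

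Theorem \ref{thm:A} is proved in Sections \ref{sec:iter} and \ref{sec:proofA} by lowering an infrared cutoff step by step, a method due to Pizzo \cite{Piz} and applied to resonances in \cite{BBP,BDH}. The eigenvector is obtained from a bound on the boson number, as in \cite{BFS3}. Two ingredients are added. We estimate the resolvent by the maximum principle, so that spectral projections, which may be huge, need not be controlled. And we select the angle $\vartheta$ in the course of the iteration, each time two eigenvalues separate.

That method loses a constant factor in each step, which is not permissible for a marginal interaction. For Theorem \ref{thm:B} we use the renormalization scheme of \cite{BFS2,BCFS}, in which a Feshbach map is followed by a rescaling, with two changes. The free operator $H_f-z$ is replaced by $(H_f-z)^m$. Moreover we do not Wick order. We regard the effective Hamiltonian as a holomorphic function of the remaining field, for which arbitrary operators may be substituted, much as in noncommutative function theory \cite{KV}. Contraction then follows from the Schwarz lemma. The space of these functions is introduced in Section \ref{sec:banach}. Section \ref{sec:second} maps the Jordan block into this space, and Section \ref{sec:step} analyzes one renormalization step. In Section \ref{sec:proofB} we show that the squared running coupling decays like $1/n$ after $n$ steps. This is fast enough for the iteration to continue, but too slow for an eigenvector to exist.

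\section{Initial Feshbach Step}\label{sec:init}

We use the Feshbach map with a bounded, not necessarily orthogonal, projection $\Pi$. Let $\bar\Pi=1-\Pi$, and suppose that $\bar K=\bar\Pi K\bar\Pi$ has a bounded inverse on $\ran\bar\Pi$. Put
$$
Q=\Pi-\bar K^{-1}\bar\Pi K\Pi,\qquad Q^\#=\Pi-\Pi K\bar\Pi\bar K^{-1},\qquad F_\Pi(K)=\Pi KQ .
$$
The following facts are standard consequences of block elimination, see \cite{BFS2}. The operator $K$ is invertible if and only if $F=F_\Pi(K)$ is invertible, and then
\begin{equation}\label{eq:fesh}
F^{-1}=\Pi K^{-1}\Pi,\qquad K^{-1}=QF^{-1}Q^\#+\bar K^{-1}\bar\Pi .
\end{equation}
The maps $\Pi:\ker K\to\ker F$ and $Q:\ker F\to\ker K$ are inverse to each other. Finally the map is transitive: if $\Pi'\Pi=\Pi\Pi'=\Pi'$ and $F_{\Pi'}(F)$ exists, then $F_{\Pi'}(K)$ exists and equals $F_{\Pi'}(F)$.

We write $\FF[\rho',\rho)$, $H_f[\rho',\rho)$ and $\Phi[\rho',\rho)$ for the objects built from the modes with $\rho'\le\omega<\rho$. If $h\ge0$ is self adjoint in a separable Hilbert space $\KK$, and $X$ is an operator in $\HH_{\rm at}\otimes\KK$, we set
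$$
\|X\|_h=\|X(1+h)^{-1/2}\| .
$$
Let $\beta=\nu/(2+3\nu)$ and $\rho_*=g^{1-\beta}$. By \eqref{eq:field} in the appendix, the modes below $\rho_*$ are a small perturbation on the scale $g^2$:
\begin{equation}\label{eq:soft}
\|g^{-1}\Phi[\rho,\rho_*)\|_h\le Cg^{-1}\rho_*^{1+\nu}\le Cg^\beta\qquad\text{for }h=g^{-2}H_f[\rho,\rho_*),\quad0\le\rho<\rho_* .
\end{equation}

\begin{theorem}[Initial Feshbach Operator]\label{thm:init}
Let $\|X\|_h\le R'$, let $\Pi=P\otimes P_\Omega\otimes1$, and consider in $\HH_{\rm at}\otimes\FF[\rho_*,\infty)\otimes\KK$ the operator
$$
K=e^\theta(\Hat-\Eat)+H_f[\rho_*,\infty)+g\Phi[\rho_*,\infty)+g^2(h+X).
$$
For small $g$ we have $F_\Pi(K)=g^2K^{(1)}$, where
$$
K^{(1)}=e^\theta Z+h+PXP+\mathcal R,\qquad\|\mathcal R\|_h\le Cg^\beta .
$$
If $K^{(1)}$ is invertible and $h\ge r\ge0$, then
$$
g^2\|K^{-1}\|\le C(1+r)^{-1}\big(1+\|(1+h)(K^{(1)})^{-1}\|\big).
$$
The constants depend on $R'$, but not on $\KK$, $h$, $X$ or $\vartheta\in I$.
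\end{theorem}

\begin{proof}
In this proof $H_f$ and $\Phi$ refer to the modes above $\rho_*$. Write $K=K_{\rm f}+U$ with $U=g\Phi+g^2X$. The operator $K_{\rm f}$ is normal. On $\ran\bar\Pi$ it satisfies $|K_{\rm f}|\ge c(\rho_*+(1-P)+H_f+g^2h)$. Hence $\|U\bar K_{\rm f}^{-1}\|\le Cg/\rho_*=Cg^\beta$, and $\bar K^{-1}=\bar K_{\rm f}^{-1}(1+O(g^\beta))$. Next, since $\int\omega^{-3}\|G_\theta\|^2dk<\infty$ and $X$ does not change the number of bosons above $\rho_*$,
$$
\|\Pi\Phi\bar\Pi\bar K_{\rm f}^{-1}\|\le C,\quad\|\Pi X\bar\Pi\bar K_{\rm f}^{-1}\|\le C\|(1+h)^{1/2}(1+g^2h)^{-1}\|\le C/g,\quad\|\bar\Pi U\Pi\|_h\le Cg .
$$
So replacing $\bar K^{-1}$ by $\bar K_{\rm f}^{-1}$ in $F_\Pi(K)$ costs $O(g^{2+\beta})$ in the norm $\|\cdot\|_h$. After this replacement the mixed terms vanish, and the term quadratic in $X$ is $O(g^3)$. The term quadratic in $\Phi$ is
$$
-g^2\int_{\omega\ge\rho_*}\frac{dk}\omega\,PG_{\bar\theta}^*\big(e^\theta(\Hat-\Eat)+\omega+g^2h\big)^{-1}G_\theta P .
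$$
By \eqref{eq:Z} and the resolvent identity it differs from $g^2e^\theta Z$ by $g^2O(\rho_*+gh^{1/2})$. This proves the first claim. The same bounds give $\|Q^\#\|\le C$ and $g^2\|\bar K^{-1}\|+\|Q(1+h)^{-1}\|\le C(1+r)^{-1}$. The second claim now follows from \eqref{eq:fesh}.
\end{proof}

\section{Iteration above the Threshold}\label{sec:iter}

In this section and the next we assume the hypotheses of Theorem \ref{thm:A}. We take $\epsilon$ small and write $\CC=\CC_\epsilon$. We work with the spectral parameter $w=g^{-2}e^\theta(z-\Eat)$ in the half strip $\mathcal S=\{|w|<R\}-[0,\infty)$. Let
$$
M(\sigma)=g^{-2}\big(e^\theta(\Hat+g^2B-\Eat)+H_f[g^2\sigma,\infty)+g\Phi[g^2\sigma,\infty)\big),
$$
so that $M(0)=g^{-2}e^\theta(H_{g,\theta}-\Eat)$. Put
$$
\sigma_n=\sigma_0L^{-n},\quad M_n=M(\sigma_n),\quad r_n=\delta\sigma_{n+1},\quad\alpha=\tfrac12(\nu+1-m),\quad\varphi(s)=s^{-1}+s^{-m}.
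$$
The constants are chosen in the following order. First $\delta$ is small and $L$ is large, depending on $d$, $\epsilon$, $\alpha$. Then $\sigma_0<\epsilon$ is so small that distinct $\zeta_j$ are more than $3\sigma_0$ apart. Last, $g$ and $\|B-B_0\|$ are small. We will use the elementary inequality
\begin{equation}\label{eq:cone}
|w-r|\ge c_\epsilon(|w|+r)\qquad\text{if }w\notin a+\CC,\quad0\le a\le\tfrac34r,
\end{equation}
which holds with $c_\epsilon=\frac17\sin\frac\epsilon2$. Note also that the complement of $a+\CC$ is invariant under $w\mapsto w-r$, $r\ge0$.

The induction hypothesis for a given angle $\vartheta$ is the following.

\medskip\noindent
$(A_n)$ There are $\xi^n_1,\dots,\xi^n_d$ such that in $\Omega_n=\mathcal S\setminus\bigcup_j(\xi_j^n+\frac12\sigma_n+\CC)$ the spectrum of $M_n$ consists of the eigenvalues $\xi_j^n$, listed with algebraic multiplicity. Their distance from $\C\setminus\Omega_n$ is at least $\frac18\sigma_n\sin\epsilon$, and $|\xi_j^n-e^\theta\zeta_j|\le4d\delta\sigma_0(1-2^{-n-1})$ for a suitable labelling. With $\Delta_n(w)=\min_j|w-\xi_j^n|$,
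$$
\|(M_n-w)^{-1}\|\le C_0L^{\alpha n}\varphi(\Delta_n(w))\qquad(w\in\Omega_n).
$$

\noindent To pass to the next scale we need the eigenvalues to stay off each other's branches.

\medskip\noindent
$(B_n)$ For all $i,j$, either $|\xi_i^n-\xi_j^n|\le\frac14\sigma_{n+1}$ or $|\arg(\xi_i^n-\xi_j^n)|\ge2\epsilon$.

\medskip\noindent
We set $\xi_j^{-1}=e^\theta\zeta_j$ and regard $(A_{-1})$ as void. Two lists of $d$ numbers are called \emph{$s$-close} if they can be labelled so that corresponding entries differ by at most $s$.

\begin{theorem}[Induction Step]\label{thm:ind}
For $n\ge-1$, $(A_n)$ and $(B_n)$ imply $(A_{n+1})$. The lists $\xi^{n+1}$ and $\xi^n$ are $2dr_n$-close.
\end{theorem}

We first add one shell of modes with a variable coupling.

\begin{lemma}\label{lem:shell}
Assume $(A_n)$ with $n\ge0$. Let $\sigma_{n+1}\le\sigma<\sigma_n$ and $a=\min(\frac34\sigma,\frac12\sigma_n)$. Suppose that the closed discs of radius $r_n$ around the $\xi_i^n$ do not meet the cones $\xi_j^n+a+\CC$. Put $h=g^{-2}H_f[g^2\sigma,g^2\sigma_n)$ and $U=g^{-1}\Phi[g^2\sigma,g^2\sigma_n)$. There is a $C$, independent of $n$ and $g$, such that the following holds for complex $t$ with
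$$
|t|\le(Cg)^{-1}\min\big(1,\log(\sigma_n/\sigma)\big)^{-1/2}.
$$
At all points $w\in\mathcal S$ outside these cones and outside the open discs,
\begin{equation}\label{eq:shell}
\|(M_n+h+tU-w)^{-1}\|\le2c_\epsilon^{-m}C_0L^{\alpha n}\varphi(\Delta_n(w)).
\end{equation}
In each component of the union of the discs, the spectrum of $M_n+h+tU$ consists of as many eigenvalues as that of $M_n$.
\end{lemma}

\begin{proof}
The spectrum of $h$ lies in $\{0\}\cup[\sigma,\infty)$. Let $w\in\mathcal S$ be outside the cones and $r\ge\sigma$. Then $w-r\in\Omega_n$, and $\Delta_n(w-r)\ge c_\epsilon(\Delta_n(w)+r)$ by \eqref{eq:cone}. So in the discs $M_n+h$ has the same eigenvalues and multiplicities as $M_n$. Outside the open discs we obtain \eqref{eq:shell} for $t=0$, without the factor $2$, as well as
$$
\|(1+h/\sigma_n)^{1/2}(M_n+h-w)^{-1}\|\le CL^{\alpha n}\sigma_n^{-m}.
$$
By \eqref{eq:field}, $\|U(1+h/\sigma_n)^{-1/2}\|\le Cg^{1+2\nu}\sigma_n^{1+\nu}\min(1,\log(\sigma_n/\sigma))^{1/2}$. The product $L^{\alpha n}\sigma_n^{1+\nu-m}$ is bounded, so a Neumann series gives \eqref{eq:shell}. The rank of the Riesz projection of a component does not depend on $t$.
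\end{proof}

\noindent{\it Proof of Theorem \ref{thm:ind}.}
By $(B_n)$, each $\xi_i^n$ has distance at least $\frac14\sigma_{n+1}\sin\epsilon$ from each cone $\xi_j^n+\frac12\sigma_{n+1}+\CC$. For $n\ge0$ we can thus apply Lemma \ref{lem:shell} with $\sigma=\sigma_{n+1}$ and $t=1$, which gives the operator $M_{n+1}$.

For $n=-1$ the conclusions of that lemma hold for $M_0$, with some constant in \eqref{eq:shell}. To see this write $w=w_0-r$ with $|w_0|<R$ and $r\ge0$. Apply Theorem \ref{thm:init} with
$$
h=r+g^{-2}H_f[g^2\sigma_0,\rho_*),\qquad X=e^\theta B-w_0+g^{-1}\Phi[g^2\sigma_0,\rho_*).
$$
By \eqref{eq:soft}, $K^{(1)}$ is a small perturbation of $e^\theta(Z+B_0)+h-w_0$. By \eqref{eq:cone}, the inverse of this operator multiplied by $1+h$ is uniformly bounded for the $w$ in question. This gives the resolvent bound. It remains valid if $(G,B)$ is replaced by $(sG,(1-s^2)Z+B_0+s(B-B_0))$ with $0\le s\le1$, and at $s=0$ the eigenvalues in the discs are the $\xi_j^{-1}$.

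In both cases let $\xi_j^{n+1}$ be the eigenvalues of $M_{n+1}$ in the discs. A component $\mathcal D$ of their union has diameter at most $2dr_n$, so the two lists are $2dr_n$-close. For small $\delta$ the cones $\xi_j^{n+1}+\frac12\sigma_{n+1}+\CC$ contain the cones $\xi_j^n+\frac34\sigma_{n+1}+\CC$, and the distance bounds in $(A_{n+1})$ hold.

Outside the discs $\Delta_{n+1}\le(1+2d)\Delta_n$. A component $\mathcal D$ contains $k\le m$ eigenvalues, because they all stem from the same eigenvalue of $Z+B_0$. The function $\prod_{\xi_j^{n+1}\in\mathcal D}(w-\xi_j^{n+1})\,(M_{n+1}-w)^{-1}$ is holomorphic in $\mathcal D$. By \eqref{eq:shell} and the maximum principle, for $w\in\mathcal D$,
$$
\|(M_{n+1}-w)^{-1}\|\le4c_\epsilon^{-m}C_0L^{\alpha n}r_n^{-m}\Big(\frac{2dr_n}{\Delta_{n+1}(w)}\Big)^k\le4c_\epsilon^{-m}(2d)^mC_0L^{\alpha n}\Delta_{n+1}(w)^{-m}.
$$
So the resolvent bound deteriorates by a factor which depends only on $d$ and $\epsilon$. This factor is at most $L^\alpha$ for large $L$. For $n=-1$ the argument fixes the value of $C_0$.
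\qed

\medskip
To arrange $(B_n)$ by a choice of $\vartheta$, we need to know that the numbers $\zeta_j^n(\vartheta)=e^{-i\vartheta}\xi_j^n(\vartheta)$ hardly depend on $\vartheta$. This is not automatic, because the cutoff is not invariant under dilations.

\begin{lemma}\label{lem:angle}
Suppose that $(A_n)$ holds for all $\vartheta$ in an interval $J$, and that the lists $\zeta^n(\vartheta)$ are $4d\delta\sigma_n$-close to a fixed list. Then any two of them are $2dr_n$-close.
\end{lemma}

\begin{proof}
The $\zeta_j^n(\vartheta)$ are the eigenvalues of $e^{-\theta}M_n$ enclosed by a fixed contour in the resolvent set. Hence $\pi_\theta(y)=\prod_j(y-\zeta_j^n)$ extends holomorphically in $\theta$ to a neighborhood of $iJ$. For a polynomial $\pi$ let $\|\pi\|_y=\max_{|y'-y|\le r_n}|\pi(y')|$. If $\pi$ is monic with roots $y_j$, Jensen's formula gives
\begin{equation}\label{eq:jensen}
2^{-d}\prod\nolimits_j(|y-y_j|+r_n)\le\|\pi\|_y\le\prod\nolimits_j(|y-y_j|+r_n).
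\end{equation}

For small $s>0$, the operator $e^{-\theta-s}M_n$ at the parameter $\theta+s$ is unitarily equivalent to $e^{-\theta}M(e^{-s}\sigma_n)$ at the parameter $\theta$. Apply Lemma \ref{lem:shell} with $\sigma=e^{-s}\sigma_n$. Let $\pi^{(t)}$ be the monic polynomial whose roots are the $d$ eigenvalues of $e^{-\theta}(M_n+h+tU)$ found there. It is holomorphic for $|t|\le(Cg\sqrt s)^{-1}$. It is even in $t$, since the parity of the number of bosons in the shell reverses the sign of $U$. By \eqref{eq:jensen}, $\|\pi^{(t)}\|_y\le C\|\pi_\theta\|_y$. As $\pi^{(0)}=\pi_\theta$ and $\pi^{(1)}=\pi_{\theta+s}$, the Schwarz lemma gives $\|\pi_{\theta+s}-\pi_\theta\|_y\le Cg^2s\|\pi_\theta\|_y$. Therefore
$$
\|\partial_\theta\pi_\theta\|_y\le Cg^2\|\pi_\theta\|_y .
$$
By Gronwall's inequality $\|\pi_{\theta'}-\pi_\theta\|_y\le Cg^2\|\pi_\theta\|_y$ for $\theta,\theta'\in iJ$. If $y$ has distance at least $r_n$ from the roots of $\pi_\theta$, then $\|\pi_\theta\|_y\le2^d|\pi_\theta(y)|$. The claim follows from Rouch\'e's theorem.
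\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

{\it Step 1: Selection of the angles.} We start with $J=I$ and the reference points $\zeta_j^{-1}=\zeta_j$. Suppose that $(A_n)$ holds on an interval $J$, and that the lists $\zeta^n(\vartheta)$, $\vartheta\in J$, are $2dr_n$-close to reference points $\zeta^n_j$. Call a pair $\{i,j\}$ \emph{resolved} from the first $n$ on for which $|\zeta_i^n-\zeta_j^n|>\frac18\sigma_{n+1}$. At that $n$, remove from $J$ the angles with
$$
|\arg(\pm e^{i\vartheta}(\zeta_i^n-\zeta_j^n))|<3\epsilon .
$$
They form an interval of length at most $6\epsilon$. We continue with each remaining subinterval separately.

On such a subinterval $(B_n)$ holds, as we check in a moment. So Theorem \ref{thm:ind} gives $(A_{n+1})$, and Lemma \ref{lem:angle} gives new reference points with $|\zeta_j^{n+1}-\zeta_j^n|\le4dr_n$. Consequently all later eigenvalues and reference points with label $j$ stay within $10dr_n$ of $\zeta_j^n$. For small $\delta$ it follows that an unresolved pair satisfies the first alternative of $(B_n)$, and that a resolved pair satisfies the second one at all later scales.

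Each pair is resolved at most once along a nested sequence of intervals. So we end up with at most $2^{d^2}$ intervals $J$ on which $(A_n)$ holds for all $n$. We also discard those of length at most $2d\epsilon$. The total length removed is at most $C_d\epsilon$, which suffices since $\epsilon$ is arbitrary. On each remaining $J$ let $\zeta_j^\infty=\lim_n\zeta_j^n$ and $E_j=\Eat+g^2\zeta_j^\infty$. Fix $\vartheta\in J$ and put $\xi_j=e^\theta\zeta_j^\infty$. Then
\begin{equation}\label{eq:limit}
|\xi_j^n-\xi_j|\le10dr_n,\qquad|\arg(\xi_i-\xi_j)|\ge2\epsilon\quad\text{if }\xi_i\ne\xi_j .
\end{equation}

{\it Step 2: The spectrum.} Let $w\in\mathcal S\setminus\bigcup_j(\xi_j+\CC)$ and $\Delta=\min_j|w-\xi_j|$. Let $n\ge0$ be minimal with $\sigma_{n+1}\le\Delta$. By \eqref{eq:cone} and \eqref{eq:limit}, for all $r\ge0$ we have $w-r\in\Omega_n$ and $\Delta_n(w-r)\ge\frac12c_\epsilon(\Delta+r)$. The Neumann series in the proof of Lemma \ref{lem:shell} therefore converges for any shell $[g^2\sigma,g^2\sigma_n)$. Since $L^{\alpha n}\le C(1+\Delta^{-\alpha})$, we obtain
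\begin{equation}\label{eq:unif}
\|(M(\sigma)-w)^{-1}\|\le C(\Delta^{-1}+\Delta^{-m-\alpha}),\qquad0\le\sigma\le\sigma_n .
\end{equation}
For $\sigma=0$ this proves (b).

{\it Step 3: Eigenvectors.} Let $\psi_n$ be a normalized eigenvector of $M_n$ with eigenvalue $\xi_j^n$. For $\omega\ge g^2\sigma_n$ the pull-through formula gives
$$
a(k)\psi_n=-g^{-1}\omega^{-1/2}\big(M_n-\xi_j^n+g^{-2}\omega\big)^{-1}G_\theta(k)\psi_n .
$$
By \eqref{eq:limit}, for $r\ge\sigma_n$ the point $w=\xi_j^n-r$ lies outside the cones and has $\Delta\ge\frac12c_\epsilon r\ge\sigma_{n+1}$. So \eqref{eq:unif} applies to $M_n$, and
$$
\int\|a(k)\psi_n\|^2dk\le Cg^{-2}\int\frac{dk}\omega\|G_\theta(k)\|^2\Big[\Big(\frac{g^2}\omega\Big)^2+\Big(\frac{g^2}\omega\Big)^{2m+2\alpha}\Big]\le Cg^2 .
$$
The integral converges because $\nu+1-m>\alpha$. Hence $\|P_\Omega\psi_n\|\ge\frac12$. As $\HH_{\rm at}$ is finite dimensional, $\psi_n\otimes\Omega$ has a nonzero weak limit point $\psi$. Moreover $(M(0)-\xi_j)\psi_n\otimes\Omega\to0$ in norm. The graph of $M(0)$ is weakly closed, so $M(0)\psi=\xi_j\psi$.

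{\it Step 4: Multiplicity.} Let $M(0)\psi=\xi_j\psi$, and let $\psi'_n$ be the component of $\psi$ without bosons below $g^2\sigma_n$. Then $\psi_n'\to\psi$ and $\|(M_n-\xi_j)\psi'_n\|\le C\sigma_n^{1+\nu}\|\psi\|$. For large $n$ the Riesz projection $\mathcal P_n$ of $M_n$ for the circle $|w-\xi_j|=\delta\sigma_n$ has rank $\#\{i:\xi_i=\xi_j\}$. By $(A_n)$,
$$
\|(1-\mathcal P_n)\psi'_n\|=\frac1{2\pi}\Big\|\oint\frac{(M_n-w)^{-1}(M_n-\xi_j)\psi'_n}{w-\xi_j}\,dw\Big\|\le CL^{\alpha n}\sigma_n^{1+\nu-m}\|\psi\|\to0 .
$$
So the identity on the eigenspace is a strong limit of operators of this rank, which proves (a).

Finally, a point $z\ne E_j$ lies in $E_j+e^{-i\vartheta}\CC$ only for $\vartheta$ in an interval of length $2\epsilon$. Since $|J|>2d\epsilon$, there are no further resonances on $J$ in $\mathcal U_g$.
\qed

\section{Banach Space of Effective Hamiltonians}\label{sec:banach}

From now on we assume the hypotheses of Theorem \ref{thm:B}, so $\nu=m-1$. Let $C_1\ge1$ be such that every polynomial of degree at most $m$ which is bounded by $8$ on $[\frac1{16},\frac18]$ has coefficients bounded by $C_1$. We will choose, in this order, $L$ large and then $\kappa$, $\eta$, $\varrho$, $g$ small. Constants $C$ and symbols $O(\cdot)$ may depend on the model, $\epsilon$, $L$ and $\kappa$. They do not depend on $\eta$, $\varrho$, $g$ or the step $n$, unless we say so.

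An \emph{environment} $(x,h,V)$ on a separable Hilbert space $\KK$ consists of a self adjoint operator $h\ge0$ in $\KK$, a normal operator $x$ which commutes with $h$ and has $\|x\|<\frac14$, and an operator $V$ in $\HH_{\rm at}\otimes\KK$ with $\|V\|_h<\kappa$. One should think of the spectral parameter, the energy of the soft bosons, and their interaction with the atom. We write $\chi=1(h\le1)$. For a linear functional $\ell$ on $\mathcal L(\HH_{\rm at})$ we write $\ell(V)=(\ell\otimes1)(V)$, which is an operator in $\KK$ with $\|\ell(V)\|_h\le C\|\ell\|\,\|V\|_h$.

\begin{definition}
An \emph{effective Hamiltonian} $F$ assigns to each environment a bounded operator $F(x,h,V)$ on $\ran\chi$ such that $\|F\|=\sup\|F(x,h,V)\|<\infty$ and the following holds.
\begin{itemize}
\item[(i)] $F$ respects unitary equivalence and direct sums of environments.
\item[(ii)] $F(sx,h,V)$ is holomorphic in $s\in\C$ and $V$. We write $F^{(j)}$ for its part of degree $j$ in $V$.
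\item[(iii)] If $\|x\|+\|h\|<\frac14$, then $F(x,h,V)=F(x+h,0,V)$.
\item[(iv)] $F(x,0,0)=T_F(x)$ for a scalar holomorphic function $T_F$, and $F^{(1)}(0,0,V)=\ell_F(V)$ for a linear functional $\ell_F$.
\end{itemize}
We call $F$ a \emph{remainder} if $T_F(x)=O(x^{m+1})$ and $\ell_F=0$.
\end{definition}

Two examples will serve as coordinates. For $a\in\C^m$, with the maximum norm, let
$$
p_a(x,h,V)=\sum_{j=0}^{m-1}a_j(x+h)^j\chi .
$$
For $\|\ell-\ell_*\|\le1$ let
\begin{equation}\label{eq:Fl}
F^\ell(x,h,V)=F_\chi\big((x+h)^m+\ell(V)\big).
\end{equation}
For small $\kappa$ this is defined even for $\|V\|_h<2\kappa$, and it equals $\big((x+h)^m+\chi\ell(V)\big)\chi+O(\|V\|_h^2)$. If the coefficient of $x^m$ in $T_F$ is $1$ and $\|\ell_F-\ell_*\|\le1$, there is a unique decomposition
\begin{equation}\label{eq:normal}
F=F^\ell+p_a+Y,\qquad Y\text{ a remainder}.
\end{equation}
Here $\ell=\ell_F$, and $a$ is the list of the first $m$ Taylor coefficients of $T_F$. By Cauchy's estimates, $\ell$, $a$, $Y$ and the coefficient of $x^m$ depend on $F$ in a Lipschitz continuous way.

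The next lemma says that remainders are irrelevant.

\begin{lemma}\label{lem:irr}
There is a constant $C_m$, depending only on $m$, such that for large $L$, every remainder $Y$, $\|x\|<\frac14$ and $\|V\|_h<2\kappa$,
$$
L^m\big\|\chi\,Y(x/L,h/L,L^{-m}V)\,\chi\big\|\le C_mL^{-1}\|Y\|,\qquad\chi=1(h\le1).
$$
\end{lemma}

\begin{proof}
Let $y=(x+h)\chi/L$, so that $4\|y\|\le5/L$. The part of degree zero in $V$ is $T_Y(y)$. By the Schwarz lemma its norm is at most $(5/L)^{m+1}\|Y\|$.

Apply (i) to the reflection $2\chi-1$. It shows that the part of degree one depends only on the diagonal blocks of $V$. By (i) and (iii) it therefore equals $Y^{(1)}(y,0,L^{-m}\chi V\chi)$. This vanishes at $y=0$, and $\|\chi V\chi\|\le3\kappa$. So its norm is at most $(5/L)\,3L^{-m}\|Y\|$.

Finally $\|L^{-m}V\|_{h/L}\le q\kappa$ with $q=2L^{1/2-m}$. The parts of higher degree thus add up to at most $2q^2\|Y\|=8L^{1-2m}\|Y\|$. Since $m\ge2$, the claim follows.
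\end{proof}

\section{Second Feshbach Step}\label{sec:second}

The free parameter is $q=(B-B_0,\zeta')\in\mathcal V\times\C$, and we put $E=\Eat+g^2(\zeta+\zeta')$. Let $u_j=N^{m-j}u$, $1\le j\le m$. This is a Jordan basis of $\ran P$, and $\langle v,u_j\rangle=\delta_{j1}$. Let $\mathsf S$ be the cyclic shift $u_j\mapsto u_{j+1}$, $u_m\mapsto u_1$, extended by the identity on $\ker P$.

Let $\rho_n=g^2\varrho L^{-n}$ and $s_0=g^2\varrho^m(-e^{-\theta})^{m-1}$. The numbers $s_n\ne0$, $n\ge1$, will be chosen in Section \ref{sec:step}. For an environment define, in $\HH_{\rm at}\otimes\FF[\rho_n,\infty)\otimes\KK$,
\begin{gather*}
K_n(x,h,V)=e^\theta(\Hat+g^2B-E)+H_f[\rho_n,\infty)+g\Phi[\rho_n,\infty)+\rho_n(x+h)+s_nV,\\
\Pi_n=|u_1\rangle\langle v|\otimes P_\Omega\otimes\chi,\qquad F_n(x,h,V)=c_n^{-1}F_{\Pi_n}\big(\mathsf SK_n(x,h,V)\big).
\end{gather*}
We say that $F_n$ \emph{exists} if the Feshbach map is defined and uniformly bounded on all environments, and if $c_n\ne0$ can be chosen so that the coefficient of $x^m$ in $T_{F_n}$ is $1$. Then $F_n$ is an effective Hamiltonian. Indeed, (i)--(iii) are clear from the definition. For (iv) one uses the spectral theorem for $x$, and the fact that the derivative in $V$ is a multiple of $Q^\#\mathsf SVQ$, where $Q$ and $Q^\#$ act trivially on $\KK$ if $x=h=V=0$. We denote the coordinates \eqref{eq:normal} of $F_n$ by $\ell_n$, $a^{(n)}$, $Y_n$.

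\begin{theorem}[Banach Space Estimate for the Second Step]\label{thm:second}
Given $\eta>0$, there are $\varrho>0$ and a closed ball $\mathcal B\subset\mathcal V\times\C$ around $0$ such that for small $g$, all $q\in\mathcal B$ and all $\vartheta\in I$, $F_0$ exists and
$$
\|\ell_0-\ell_*\|\le\eta,\qquad|a^{(0)}|\le\eta,\qquad\|Y_0\|\le\eta .
$$
Moreover $|a^{(0)}-\mathsf Aq|\le\frac12|\mathsf Aq|+C_\varrho g^\beta$, where $\mathsf A:\mathcal V\times\C\to\C^m$ is a real linear bijection which does not depend on $g$.
\end{theorem}

\begin{proof}
Let $B'=B-B_0-\zeta'$ and $h'=h+\rho_0^{-1}H_f[\rho_0,\rho_*)$. By Theorem \ref{thm:init} and \eqref{eq:soft}, the initial Feshbach operator of $K_0$ is $g^2$ times
$$
K^{(1)}=e^\theta(N+B')+\varrho(x+h')+\varrho^m(-e^{-\theta})^{m-1}PVP+\mathcal R,\qquad\|\mathcal R\|_{h'}\le C_\varrho g^\beta .
$$
Let $\Theta u_j=(-e^{-\theta}\varrho)^ju_j$. Conjugation with $\Theta$ multiplies the $(i,j)$ entry of a matrix by $(-e^{-\theta}\varrho)^{j-i}$. The $(m,1)$ entry of $PVP$ is $\ell_*(V)$. Hence
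\begin{equation}\label{eq:comp}
\varrho^{-1}\Theta^{-1}K^{(1)}\Theta=x+h'-N+\ell_*(V)|u\rangle\langle v|+\mathcal R',\qquad\|\mathcal R'\|_{h'}\le C\varrho+C_\varrho(|q|+g^\beta).
\end{equation}
Since $\Theta$ is diagonal, this conjugation changes the Feshbach operator only by a constant factor.

Multiply \eqref{eq:comp} by $\mathsf S$ and apply the Feshbach map for $|u_1\rangle\langle v|\otimes1(h'\le1)$. This projection agrees with $\Pi_0$. For $V=\mathcal R'=0$ the complementary block is triangular, with diagonal entries $-1$ where $h'\le1$ and $x+h'$ where $h'>1$. Its inverse multiplied by $1+h'$ is bounded. So for small $\kappa$ the Feshbach map exists and is Lipschitz continuous in $\mathcal R'$.

For $\mathcal R'=0$ the operator \eqref{eq:comp} is a companion matrix. It maps $\sum_ju_j\otimes\psi_j$ to $u\otimes f$ if and only if $\psi_{j+1}=(x+h')\psi_j$ for $j<m$ and
$$
\big((x+h')^m+\ell_*(V)\big)\psi_1=f .
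$$
Thus its Feshbach operator is $F^{\ell_*}(x,h,V)$. We obtain the first claim by choosing $\varrho$, then $\mathcal B$, and then $g$ small.

Now take $\KK=\C$ and $h=V=0$. Up to an error $C_\varrho g^\beta$, Cramer's rule shows that $T_{F_0}(x)$ is $\det(x+\varrho^{-1}e^\theta(N+B'))$ multiplied by a holomorphic function of the form $1+O(|q|)$. To first order in $B'$, the coefficient of $x^j$, $j<m$, in this determinant is a nonzero multiple of $\tr(N^{m-1-j}B')$. These linear terms define $\mathsf A$, which is bijective by the choice of $\mathcal V$. The terms of second order are at most $\frac12|\mathsf Aq|$ if $\mathcal B$ is small.
\end{proof}

\section{Banach Space Estimate for the Renormalization Step}\label{sec:step}

The running coupling constant is
\begin{equation}
t_n=ge^{-(m-1)\theta}\rho_n^m/s_n,\qquad\text{so that}\quad t_0=(-1)^{m-1}g^{2m-1}.
\end{equation}
Let $h_n=\rho_n^{-1}H_f[0,\rho_n)$ and $\Psi_n=e^{(m-1)\theta}\rho_n^{-m}\Phi[0,\rho_n)$, so that $g\Phi[0,\rho_n)=s_nt_n\Psi_n$. After the dilation $k\mapsto\rho_nk$, and by \eqref{eq:G0},
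\begin{equation}\label{eq:Psi}
\Psi_n=\int_{\omega<1}\omega^{m-3/2}\Big[\big(G_0(\hat k)+O(\rho_n)\big)a^*(k)+\big(G_0(\hat k)^*+O(\rho_n)\big)a(k)\Big]dk .
\end{equation}
In particular $\|\Psi_n\|_{h_n}\le C$. Let $h^s$ and $\Psi^s$ be the parts of $h_n$ and $\Psi_n$ which belong to the shell $[\rho_{n+1},\rho_n)$. Finally let $\mathsf L={\rm diag}(L^{m-j})_{j=0}^{m-1}$.

\begin{theorem}[Renormalization Step]\label{thm:step}
Let $\eta'>0$ be sufficiently small. Suppose that $F_n$ exists and
$$
\|\ell_n-\ell_*\|\le\tfrac12,\qquad|a^{(n)}|\le C_1\eta',\qquad\|Y_n\|\le\eta',\qquad|t_n|^2+\rho_n\le\eta' .
$$
Then $F_{n+1}$ exists, with $c_{n+1}=L^{-m}\lambda_nc_n$ and with the choice $s_{n+1}=L^{-m}\mu_ns_n$, where
\begin{align}
\lambda_n&=1-b_m\Lambda(\ell_n)\,t_n^2\log L+O(\eta'|t_n|^2),\label{eq:lambda}\\
\mu_n&=1-(1+b_m)\Lambda(\ell_n)\,t_n^2\log L+O(\eta'|t_n|^2).\label{eq:mu}
\end{align}
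Moreover $t_{n+1}=t_n/\mu_n$ and
\begin{equation}\label{eq:rest}
\ell_{n+1}=\ell_n+O(\eta'|t_n|^2),\qquad a^{(n+1)}=\mathsf La^{(n)}+O(|t_n|^2),\qquad\|Y_{n+1}\|\le\tfrac14\eta'+C|t_n|^2 .
\end{equation}
\end{theorem}

\begin{proof}
We write $\ell=\ell_n$, $a=a^{(n)}$ and $\mathcal Y=p_a+Y_n$. For $\|x\|<\frac14$, $\|V\|_h<2\kappa$ and complex $t,s$ let
$$
\tilde F_{t,s}(x,h,V)=L^mF_{\Pi'}\Big[(F^\ell+s\mathcal Y)\big(x/L,\ h/L+h^s,\ L^{-m}V+t\Psi^s\big)\Big],
$$
where $\Pi'=P_\Omega\otimes1(h\le1)$ and $P_\Omega$ refers to the shell. The third argument has norm at most $2L^{1/2-m}\kappa+C|t|$. On $\ran\bar\Pi'$ we have $h/L+h^s\ge1/L$, so there $(x/L+h/L+h^s)^m$ has an inverse of norm at most $(4L/3)^m$. If $L^{1/2}\kappa$ is small, it follows that $\tilde F_{t,s}$ is defined, uniformly bounded and holomorphic for $|t|\le c$, $|s|\le c/\eta'$, with $c=c(L,\kappa)>0$. By transitivity of the Feshbach map,
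\begin{equation}\label{eq:trans}
F_{\Pi_{n+1}}\big(\mathsf SK_{n+1}(x,h,V)\big)=c_nL^{-m}\tilde F_{t_n,1}(x,h,\mu_nV).
\end{equation}
By property (i), applied to the parity of the number of bosons in the shell, $\tilde F_{t,s}$ is even in $t$. Cauchy's estimates give
\begin{equation}\label{eq:split}
\tilde F_{t,1}=\tilde F_{0,1}+(\tilde F_{t,0}-\tilde F_{0,0})+O(\eta'|t|^2),\qquad\tilde F_{t,0}-\tilde F_{0,0}=O(|t|^2).
\end{equation}
We consider the two main terms in turn.

\medskip\noindent{\it The term without the shell.} For $t=0$ the shell decouples. By transitivity and the homogeneity of \eqref{eq:Fl}, $\tilde F_{0,0}=F^\ell$. The off diagonal blocks of $F^\ell$ with respect to $\Pi'$ are bounded by a multiple of $\kappa$, and those of $\mathcal Y$ by a multiple of $\eta'$. Hence
$$
\tilde F_{0,1}=F^\ell+p_{\mathsf La}+\tilde Y,\qquad\|\tilde Y\|\le C_mL^{-1}\eta'+C_L(\kappa+\eta')\eta',
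$$
where we used Lemma \ref{lem:irr}, and where $C_L$ does not depend on $\kappa$. We choose $L$ and then $\kappa$ so that $\|\tilde Y\|\le\frac18\eta'$. For $\KK=\C$ and $h=0$ there are no off diagonal blocks, and $\tilde Y(x,0,V)=L^mY_n(x/L,0,L^{-m}V)$. So $\tilde Y$ contributes neither to the Taylor coefficients of order at most $m$ in $x$, nor to the term linear in $V$ at $x=0$.

\medskip\noindent{\it The contribution of the shell.} By transitivity, $\tilde F_{t,0}$ is $L^m$ times the Feshbach operator of
$$
(x/L+h/L+h^s)^m+\ell(L^{-m}V+t\Psi^s).
$$
For $\KK=\C$ and $h=0$, a Neumann expansion and \eqref{eq:Psi} give
$$
\tilde F_{t,0}=x^m+\ell(V)-L^mt^2\Lambda(\ell)\int_{1/L}^1\frac{\omega^{2m-1}\,d\omega}{(\omega+x/L)^m+L^{-m}\ell(V)}+O(\rho_n|t|^2+|t|^4).
$$
The coefficient of $x^m$ in $L^m(\omega+x/L)^{-m}$ is $\binom{-m}m\omega^{-2m}=b_m\omega^{-2m}$. Together with \eqref{eq:split} this shows that the coefficient $\lambda_n$ of $x^m$ in $\tilde F_{t_n,1}$ satisfies \eqref{eq:lambda}. In the same way, the term linear in $V$ at $x=0$ is
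$$
\big(1+\Lambda(\ell)t_n^2\log L\big)\ell(V)+O(\eta'|t_n|^2).
$$

Now put $\mu_n=\lambda_n/(1+\Lambda(\ell)t_n^2\log L)$, which satisfies \eqref{eq:mu}. By \eqref{eq:trans}, $F_{n+1}(x,h,V)=\lambda_n^{-1}\tilde F_{t_n,1}(x,h,\mu_nV)$, and the first relation in \eqref{eq:rest} follows. Since $\lambda_n,\mu_n=1+O(|t_n|^2)$, we have $F_{n+1}=F^\ell+p_{\mathsf La}+\tilde Y+O(|t_n|^2)$ by \eqref{eq:split} and Cauchy's estimates. This gives the other two relations.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:proofB}

Define
$$
\tau_n=(t_0^{-2}+n)^{-1/2},\qquad\eta_n=2^{-n}\eta+\tau_n .
$$
Then $\eta_{n+1}\ge\frac12\eta_n$ and $\sum_n\eta_n\tau_n^2\le C\tau_0$. For small $g$, any quantity of the form $C\tau_n^2+\rho_n$ is less than $\frac14\eta_n$.

\medskip
{\it Step 1: The flow of the coupling constant.} Let $q\in\mathcal B$ and $\vartheta\in I$, and suppose that $|a^{(k)}|\le C_1\eta_k$ for all $k<n$. We claim that $F_n$ exists and
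\begin{equation}\label{eq:flow}
\|Y_n\|\le\eta_n,\qquad\|\ell_n-\ell_*\|\le2\eta,\qquad|a^{(n)}|\le C\eta_n,\qquad C^{-1}\tau_n\le|t_n|\le C\tau_n .
\end{equation}
For $n=0$ this is Theorem \ref{thm:second}. For the induction we apply Theorem \ref{thm:step} with $\eta'=\eta_k$. The first three bounds follow from \eqref{eq:rest}. By \eqref{eq:mu},
\begin{equation}\label{eq:beta}
t_{k+1}^{-2}=t_k^{-2}-2(1+b_m)\Lambda(\ell_k)\log L+O(\eta_k).
\end{equation}
The sign of $1+b_m$ is $(-1)^m$, so by hypothesis $-2(1+b_m)\Lambda(\ell_*)\log L\notin(-\infty,0]$. For small $\eta$ all increments in \eqref{eq:beta} lie in a small disc around this number. Since $t_0^{-2}>0$, there is a linear form on $\R^2$ which is positive at $t_0^{-2}$ and bounded below by a positive constant on this disc. This gives the last bound in \eqref{eq:flow}.

\medskip
{\it Step 2: The resolvent.} The full operator corresponds to a particular environment,
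$$
e^\theta(H_{g,\theta}-z)=K_n(x,h_n,t_n\Psi_n),\qquad x=e^\theta(E-z)/\rho_n .
$$
Assume \eqref{eq:flow}, and let $\frac1{8L}\le|x|\le\frac18$ and $-x\notin\CC_\epsilon$. Then $|x+r|\ge c_\epsilon|x|$ for $r\ge0$. So for small $\eta$ and all $t$ in a fixed disc, $F_n(x,h_n,t\Psi_n)$ has a uniformly bounded inverse. The vacuum expectation of this inverse is even in $t$, and equals $1/T_{F_n}(x)$ at $t=0$. By \eqref{eq:fesh}, $z$ lies in the resolvent set, and the matrix element $\mathcal G(z)$ in part (c) of the theorem satisfies
\begin{equation}\label{eq:G}
\frac1{\mathcal G(z)}=e^{-\theta}c_n\Big(x^m+\sum_{j<m}a_j^{(n)}x^j+\mathcal E\Big),\qquad|\mathcal E|\le\|Y_n\|+C|t_n|^2\le2\eta_n .
\end{equation}

\medskip
{\it Step 3: Choice of $B_g$ and $E_g$.} Fix $\vartheta_*\in I$. Let $\mathcal B_n$ be the set of $q\in\mathcal B$ for which $|a^{(k)}|\le C_1\eta_k$ for all $k\le n$, at the angle $\vartheta_*$. By induction $\mathcal B_n$ is closed, and $f_n=a^{(n+1)}-\mathsf La^{(n)}$ is continuous on $\mathcal B_n$ and bounded by $C\tau_n^2$. Extend $f_n$ continuously to $\mathcal B$ with the same bound, and put
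$$
\phi=a^{(0)}+\sum_{k\ge0}\mathsf L^{-k-1}f_k .
$$
By Theorem \ref{thm:second}, $|\phi(q)-\mathsf Aq|\le\frac12|\mathsf Aq|+C_\varrho g^\beta$. By Brouwer's theorem $\phi$ has a zero $q_g\in\mathcal B$, and $q_g=O(g^\beta)$. We have $\mathcal B_0=\mathcal B$. If $q_g\in\mathcal B_{n-1}$, or if $n=0$, then at $q_g$
\begin{equation}\label{eq:tuned}
|a^{(n)}|=\Big|\sum_{k\ge n}\mathsf L^{n-k-1}f_k\Big|\le C\tau_n^2 .
\end{equation}
Hence $q_g\in\mathcal B_n$ for all $n$. From now on $q=q_g$. This defines $B_g$ and $E_g=E$.

\medskip
{\it Step 4: The same choice works for all angles.} We show by induction that $|a^{(n)}|\le C_1\eta_n$ for every $\vartheta\in I$. Suppose that this holds for all $k<n$. Then \eqref{eq:flow} and Step 2 apply on all of $I$. In particular, for $y\in[\frac1{16},\frac18]$ the point $z=E-\rho_ny$ lies in the resolvent set of $H_{g,\theta}$ for all $\theta\in\R+iI$. Therefore $\mathcal G(z)$ is holomorphic in $\theta$. It is invariant under real shifts of $\theta$, so it does not depend on $\theta$.

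Compare \eqref{eq:G} at $\vartheta$ and at $\vartheta_*$, and use \eqref{eq:tuned}. We find a constant $c$ such that
$$
y^m+\sum_{j<m}e^{i(j-m)\vartheta}a_j^{(n)}(\vartheta)\,y^j+\mathcal E'=c\,(y^m+\mathcal E''),\qquad|\mathcal E'|\le2\eta_n,\quad|\mathcal E''|\le3\eta_n .
$$
Taking $y=\frac18$ we see that $|c|\le2$. So the polynomial $(1-c)y^m+\sum_je^{i(j-m)\vartheta}a_j^{(n)}y^j$ is bounded by $8\eta_n$ on $[\frac1{16},\frac18]$. By the definition of $C_1$, $|a^{(n)}(\vartheta)|\le C_1\eta_n$. Thus \eqref{eq:flow} holds for all $n$ and all $\vartheta\in I$.

\medskip
{\it Step 5: Proof of (a) and (c).} By Step 2, all $z$ outside the cone with $|z-E|\le\rho_0/8$ lie in the resolvent set. For the remaining $z\in\mathcal U_g$ outside the cone we use Theorem \ref{thm:init} with $h=g^{-2}H_f[0,\rho_*)$. It gives
$$
K^{(1)}=e^\theta N+g^{-2}e^\theta(E-z)+h+\mathcal R,\qquad\|\mathcal R\|_h\le C_\varrho g^\beta .
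$$
This is invertible for small $g$, since $|g^{-2}e^\theta(E-z)+r|\ge c_\epsilon(\varrho/8+r)$ for $r\ge0$.

Now fix $g$ and let $n\to\infty$, so that $\tau_n$ and $\eta_n$ are $O(n^{-1/2})$. By \eqref{eq:rest}, $\Lambda(\ell_n)=\Lambda_\infty+O(n^{-1/2})$ with $\Lambda_\infty\ne0$. Summing \eqref{eq:beta} and inserting the result in \eqref{eq:lambda}, we obtain
$$
t_n^{-2}=-2(1+b_m)\Lambda_\infty\,n\log L+O(n^{1/2}),\qquad\lambda_n=1+\gamma_m/n+O(n^{-3/2}).
$$
Hence $c_n\rho_n^{-m}n^{-\gamma_m}$ converges to a nonzero limit. In \eqref{eq:G} the bracket is $x^m(1+o(1))$, and $n\log L=|\log|E-z||+O(1)$. This proves (c). In particular $\mathcal G$ is unbounded near $E$, so $E$ belongs to the spectrum.

\medskip
{\it Step 6: An eigenvector has no vacuum component.} Suppose that $H_{g,\theta}\psi=E\psi$. Let $\langle v,\psi\rangle\in\FF$ denote the partial inner product, and put
$$
\psi_n=1(H_f\le\rho_n)\langle v,\psi\rangle,\qquad\omega_0=\langle\Omega,\psi_n\rangle .
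$$
The number $\omega_0$ does not depend on $n$, and $\psi_n\to\omega_0\Omega$. By isospectrality $\psi_n$ lies in the kernel of $\hat F_n=F_n(0,h_n,t_n\Psi_n)$. With $\chi'=1(h_n\le1/L)$ and $\bar\chi'=1(1/L<h_n\le1)$ this gives
\begin{equation}\label{eq:Q}
\psi_n=Q_n\psi_{n+1},\qquad Q_n=\chi'-(\bar\chi'\hat F_n\bar\chi')^{-1}\bar\chi'\hat F_n\chi' .
\end{equation}
The operator $F_n(0,h_n,0)$ commutes with $\chi'$. By \eqref{eq:normal}, \eqref{eq:flow} and Cauchy's estimates,
$$
\bar\chi'\hat F_n\chi'=t_n\,\bar\chi'\ell_n(\Psi_n)\chi'+O(\eta_n|t_n|).
$$
Since $|\Lambda(\ell_n)|\ge c$, we have $\int|\ell_n(G_0)|^2d\hat k\ge c$. By \eqref{eq:Psi}, $\|\bar\chi'\ell_n(\Psi_n)\Omega\|\ge c$ for large $n$. If $\omega_0\ne0$, we conclude that
$$
\|\psi_n-\psi_{n+1}\|\ge c\|\bar\chi'\hat F_n\psi_{n+1}\|\ge c|\omega_0||t_n|\qquad\text{for large }n .
$$
The vectors $\psi_n-\psi_{n+1}$ are mutually orthogonal, their sum converges, and $\sum_n|t_n|^2=\infty$. This is a contradiction. Hence $\omega_0=0$.

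\medskip
{\it Step 7: Proof of (b).} It remains to show that $\omega_0=0$ implies $\psi=0$. For irrelevant interactions a statement of this kind was proved by Hasler and Herbst \cite{HH}. Here the products of the norms $\|Q_n\|$ need not be bounded, and we argue differently.

Let $P_j$ be the projection onto the states without bosons below $\rho_j$. Then $P_j\uparrow1$ strongly. Since $\omega_0=0$, we have $P_j\psi_n=0$ for $j\le n$. For $i>n$ let $Q_n^{(i)}$ be defined as in \eqref{eq:Q}, with the modes below $\rho_i$ removed from $\Psi_n$. By property (i) it commutes with $P_i$. The right side of \eqref{eq:Q} is Lipschitz continuous in $V$ and equals $\chi'$ at $V=0$. So \eqref{eq:field} gives
$$
\|Q_n\|\le2,\qquad\|Q_n-Q_n^{(i)}\|\le C|t_n|L^{-(i-n)}.
$$
Let $j>n$ and decompose $1=P_j+\sum_{i\ge j}(P_{i+1}-P_i)$. For $i\ge j$ we have $P_jQ_n^{(i)}(P_{i+1}-P_i)=0$. Therefore
$$
\|P_j\psi_n\|\le2\|P_j\psi_{n+1}\|+C|t_n|\sum_{i\ge j}L^{-(i-n)}\|P_{i+1}\psi_{n+1}\| .
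$$
For $\alpha_n=\sup_{j>n}L^{-(j-n)/2}\|P_j\psi_n\|$ this yields
$$
\alpha_n\le\big(2L^{-1/2}+C|t_n|\big)\alpha_{n+1}\le\tfrac12\alpha_{n+1}.
$$
The sequence $\alpha_n$ is bounded, so it vanishes. Thus $\psi_0=0$, and $\psi=0$ by isospectrality. This proves (b).

Finally, a point $z\ne E_g$ lies in the cone of (a) only for $\vartheta$ in an interval of length $2\epsilon$. This gives the last assertion of the theorem.
\qed

\appendix
\section{Elementary Estimates}

For matrix valued $f$ put $\|f\|^2=\int\|f(k)\|^2dk$. The Cauchy--Schwarz inequality and the commutation relations give the standard bounds (see the appendix of \cite{HL1})
$$
\|a(f)\psi\|\le\|\omega^{-1/2}f\|\,\|H_f^{1/2}\psi\|,\qquad\|a^*(f)\psi\|^2\le\|f\|^2\|\psi\|^2+\|\omega^{-1/2}f\|^2\|H_f^{1/2}\psi\|^2 .
$$
Under $(G_\nu)$ they show that $\Phi(1+H_f)^{-1/2}$ is bounded, uniformly for $\vartheta\in I$. For $0\le\rho'<\rho\le1$ and $r>0$, taking $f=\omega^{-1/2}G_\theta1(\rho'\le\omega<\rho)$, we obtain
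\begin{equation}\label{eq:field}
\big\|\Phi[\rho',\rho)\big(1+r^{-1}H_f[\rho',\rho)\big)^{-1/2}\big\|\le C\rho^{1/2+\nu}(\rho+r)^{1/2}\min\big(1,\log(\rho/\rho')\big)^{1/2}.
\end{equation}

\end{document}
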